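\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15cm,23cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\kk}{\Bbbk}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\foD}{\mathfrak{D}}
\newcommand{\foF}{\mathfrak{F}}
\newcommand{\fod}{\mathfrak{d}}
\newcommand{\fon}{\mathfrak{n}}
\newcommand{\Dalg}{\foD_{(X_\Sigma,H)}}
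\newcommand{\Dcan}{\foD_{(X,D)}}

\begin{document}

\title[The tropical vertex: a short proof and a counterexample]
{The higher dimensional tropical vertex:\\ a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the blow-up of a toric variety along hypersurfaces in its boundary.
A theorem of Arg\"uz and Gross says that an explicit substitution $\Upsilon$
turns an algorithmically defined scattering diagram into the canonical
scattering diagram of the blow-up. We give a short proof in every case in
which the substitution produces a scattering diagram. These cases are
described by a combinatorial finiteness condition. The condition cannot be
dropped: we exhibit a fourfold for which the theorem is false.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}\label{subsec:background}
We work over an algebraically closed field $\kk$ of characteristic zero. Let
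$M$ be a lattice of rank $n\ge2$, and let $X_\Sigma$ be a smooth projective
toric variety with fan $\Sigma$ in $M_\RR$ and closed strata $\bar D_\rho$,
$\rho\in\Sigma$. Choose rays $\rho_1,\dots,\rho_s$, no two in a common cone,
and in each $\bar D_{\rho_i}$ a smooth hypersurface transversal to the toric
strata. Let $H_\alpha$, $\alpha\in\sA$, be the connected components of these
hypersurfaces, and let $m_\alpha\in M$ generate the ray to which $H_\alpha$
belongs. Let
\[
\pi:X\longrightarrow X_\Sigma
\]
be the blow-up of $H=\bigcup H_\alpha$, and $D$ the strict transform of the
toric boundary. We write $D_v$ for the component of $D$ given by a ray
generator $v$, $\shE_\alpha$ for the exceptional divisor over $H_\alpha$, and
$E_\alpha$ for the class of its fibres. This is the setting of \cite[\S3]{AG}.

Two scattering diagrams are attached to these data. Call $x\in M_\RR$
\emph{general} if it lies on exactly one rational linear hyperplane. The
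\emph{function of a diagram at $x$} is the product of the functions of the
walls through $x$. Two diagrams are equivalent if their functions agree at all
general points.

\subsubsection{The canonical scattering diagram}
Gross and Siebert \cite{GS22} construct a diagram $\Dcan$ from punctured
Gromov--Witten invariants. It lives on the tropicalization $B$ of $(X,D)$,
which as a cone complex is $(M_\RR,\Sigma)$. We denote its function at $x$ by
$f_x$. This is a series in monomials $t^\beta z^m$, where $\beta$ lies in a
fixed finitely generated saturated monoid $Q\subset N_1(X)$ which contains the
effective classes and has no non-zero units.

\subsubsection{The algorithmic scattering diagram}
Put $y_\alpha=t_\alpha z^{m_\alpha}$ for formal variables $t_\alpha$. For
$a=\sum a_\alpha\be_\alpha\in\ZZ^\sA$ put $y^a=\prod y_\alpha^{a_\alpha}$ and
$m_a=\sum a_\alpha m_\alpha$. A codimension one cone $\rho\in\Sigma$ has a
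\emph{weight} $w_\rho\in\NN^\sA$ and an \emph{initial function} $W_\rho$:
\[
w_{\rho,\alpha}=\#(H_\alpha\cap\bar D_\rho),\qquad
W_\rho=\prod_\alpha(1+y_\alpha)^{w_{\rho,\alpha}}.
\]
Note that $w_{\rho,\alpha}=0$ unless $m_\alpha\in\rho$. For a general point
$x$ we set $w_x=w_\rho$ and $W_x=W_\rho$ if $x\in\rho$, and $w_x=0$, $W_x=1$
if $x$ lies on no such cone.

A wall involving $y^a$ is \emph{incoming} if it contains $m_a$. The diagram
$\Dalg$ is the consistent diagram in $M_\RR$, unique up to equivalence, formed
by the walls $(\rho,W_\rho)$ and further walls which are not incoming
\cite[Thm.~5.6]{AG}. We write its function at $x$ as $S_x=W_xg_x$. Thus
\begin{equation}\label{eq:g}
\text{$y^a$ does not occur in $\log g_x$ for $x$ near $m_a$.}
\end{equation}
Here and below, ``for $x$ near $m_a$'' means for all general $x$ in a
neighbourhood of $m_a$ which may depend on $a$.

\subsubsection{The substitution}
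If $m$ is tangent to $\sigma\in\Sigma$, let $\langle D_v,m\rangle_\sigma$ be
the coefficient of $v$ when $m$ is written in the generators of $\sigma$. It
is zero for $v\notin\sigma$. For $m_a$ tangent to $\sigma$, define
$\beta_{a,\sigma}\in N_1(X)$ by
\[
\beta_{a,\sigma}\cdot\shE_\alpha=a_\alpha,\qquad
\beta_{a,\sigma}\cdot D_v=-\langle D_v,m_a\rangle_\sigma .
\]
The collection $\Upsilon(\Dalg)$ of \cite[\S6]{AG} is obtained as follows. On
a non-initial wall in $\sigma$, replace $y^a$ by
$t^{\beta_{a,\sigma}}z^{m_a}$. On an initial wall, replace $1+y_\alpha$ by
$1+t^{E_\alpha}z^{-m_\alpha}$. Since $\beta_{\be_\alpha,\rho}=-E_\alpha$ when
$m_\alpha\in\rho$, the second rule amounts to applying the first to
$y^{-w_\rho}W_\rho$.

\subsection{Main results}
The main theorem of Arg\"uz and Gross \cite[Thm.~6.1]{AG} asserts that
$\Upsilon(\Dalg)$ is always equivalent to $\Dcan$. In this generality the
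assertion is false. We prove it whenever $\Upsilon(\Dalg)$ is defined, that
is, whenever its curve classes lie in $Q$. For $w_\rho\neq0$, let $\fon_\rho$
be the ideal generated by the $y_\alpha$ with $m_\alpha\notin\rho$.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] For all $\sigma\in\Sigma$ and general $x\in\sigma$, every monomial
$y^a$ of $g_x$ has $\beta_{a,\sigma}\in Q$.
\item[(b)] For all $\rho$ with $w_\rho\ne0$ and general $x\in\rho$, the series
$g_x$ is a polynomial modulo each power of $\fon_\rho$.
\item[(c)] For a suitable choice of walls representing $\Dalg$, the collection
$\Upsilon(\Dalg)$ is a scattering diagram on $B$, and it is equivalent to
$\Dcan$.
\end{enumerate}
\end{theorem}

Condition (b) holds, for instance, for all surfaces and for cluster data
(Corollary~\ref{cor:cases}). When it fails, one might hope to save the
comparison by multiplying all wall functions together before substituting.
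This does not work in general.

\begin{theorem}\label{thm:counter}
There is a fourfold as in \S\ref{subsec:background} for which
\textup{(a)--(c)} fail. Moreover, at some general point $x$ the product
$y^{-w_x}S_x$ is a Laurent polynomial whose image under
$y^a\mapsto t^{\beta_{a,\sigma}}z^{m_a}$ is not $f_x$.
\end{theorem}

The example is in \S\ref{sec:example}, which can be read directly after
\S\ref{sec:canonical}. There we also locate the step of \cite{AG} which breaks
down. We do not determine which pairs violating (b) still satisfy the
multiplied-out comparison.

The proof of Theorem~\ref{thm:main} runs as follows. In
\S\ref{sec:canonical} we write the canonical diagram in the variables
$y_\alpha$. The affine structure of $B$, its kinks and all bookkeeping of
curve classes then reduce to replacing $f_x$ by $F_x=y^{w_x}f_x$. In
\S\ref{sec:pulling} we show that the $F_x$ always form a consistent diagram in
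$M_\RR$. We use the degeneration of \cite{AG}, but the radiance theorem of
\cite[\S4.1]{AG}, the longest part of that argument, is replaced by a short
induction on a tree. In \S\ref{sec:separating} we factor $F_x$ on the initial
walls. This takes the place of both the multiple cover computation and the
faulty step. In \S\ref{sec:main} we conclude that $F_x=S_x$.

The only result taken from \cite{AG} is the construction of $\Dalg$, which is
needed to state the theorem. The Gromov--Witten input is the general theory
listed in \S\ref{subsec:GS}, all of which \cite{AG} also uses.

\subsection{Related work}
The case of surfaces is due to Gross, Pandharipande and Siebert \cite{GPS} and
to Gross, Hacking and Keel \cite{GHK}. From \cite{AG} we borrow the
degeneration of \S\ref{sec:pulling}, and the idea that consistency at the
discriminant locus gives a functional equation which determines the multiple
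covers. Arg\"uz \cite{A} also rewrites the canonical diagram on $M_\RR$, but
relies on \cite{AG} to do so.

Inductions from the leaves of a tropical disk appear in \cite[\S2]{GS22} and
in the work of Keel and Yu \cite{KY}, who prove a non-archimedean comparison
for cluster varieties. Perturbing the initial walls goes back to
\cite[\S1.4]{GPS}, and fixing a slab function by a condition on its logarithm
to \cite{GS11}. Lemma~\ref{lem:flow} is the usual argument that incoming walls
determine a consistent diagram \cite{KS,GHKK}.

Boundaries lacking positivity are known to be delicate. Johnston's comparison
of logarithmic and non-archimedean counts \cite{J} assumes that $D$ supports a
nef divisor. Auroux \cite{Au} gives a fourfold in which rational curves in $D$
disturb a symplectically defined scattering diagram.

\section{Canonical scattering in toric coordinates}\label{sec:canonical}

\subsection{The pairs under consideration}\label{subsec:pairs}
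To cover two auxiliary varieties, we allow two generalizations in this
section. First, $X_\Sigma$ may be projective over $\AA^1$ by a toric morphism.
Second, distinct $H_\alpha$ in the same boundary divisor may meet. They are
then blown up one after another inside the strict transform of that divisor,
and $\shE_\alpha$ denotes the total transform of the exceptional divisor.

In all cases $(X,D)$ is a simple normal crossings log Calabi--Yau pair with
cone complex $\Sigma$, and the $D_v$ and $\shE_\alpha$ generate its Picard
group. We have $\pi^*\bar D_v=D_v+\sum_{m_\alpha=v}\shE_\alpha$, and
$\shE_\alpha\cdot D_\rho=w_{\rho,\alpha}$ for a complete one-dimensional
stratum $D_\rho$. Hence a curve class $\beta$ is determined by the numbers
$\beta\cdot D_v$ and the vector $a(\beta)=(\beta\cdot\shE_\alpha)_\alpha$, and
these are subject only to
\begin{equation}\label{eq:relation}
\sum_v(\beta\cdot D_v)\,v=-m_{a(\beta)}.
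\end{equation}

\subsection{The results of Gross and Siebert}\label{subsec:GS}
We use the following four facts.

\smallskip\noindent
\textbf{(G1) Walls} \cite[\S3]{GS22}. A wall of $\Dcan$ is
$(\fod,\exp(c\,t^\beta z^{-u}))$ with $c\in\QQ$. We discard walls with $c=0$,
which leaves finitely many for each $\beta$. The wall comes from a family of
tropical maps $h:G\to B$ of a fixed type $\tau$, parametrized by a closed cone
of dimension $\dim X-2$. Here $G$ is a tree with one leg, of contact order
$u$. The cone $\fod$ is the union of the images of the leg. It has dimension
$\dim X-1$ and does not lie in $\partial B$. Since $c\neq0$, there is a stable
punctured map of class $\beta$ marked by $\tau$.

\smallskip\noindent
\textbf{(G2) Balancing} \cite[Prop.~2.29]{ACGS}. The type assigns a cone
$\sigma(V)$ to each vertex $V$, and a cone $\sigma(L)$ and a contact order
$u_L$ to each oriented edge or leg $L$. The punctured map sends the subcurve
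indexed by $V$, and the point indexed by $L$, into the strata of these cones.
If $\beta_V$ is the class of that subcurve, then
$\beta_V\cdot D_v=\sum_L\langle D_v,u_L\rangle_{\sigma(L)}$. The sum is over
the edges and legs at $V$, oriented away from $V$.

\smallskip\noindent
\textbf{(G3) Consistency} \cite[Thm.~B]{GS22}, in the sense of \cite{GHS}.
Work modulo an ideal $I\subset Q$ with finite complement. Let $x$ be general
and let $\ell$ be a primitive normal to its hyperplane. Crossing at $x$ from
the side $\ell>0$ acts by $z^m\mapsto z^mf_x^{\ell(m)}$, followed by parallel
transport if $x$ lies on a codimension one cone. Consider a joint not in
$\partial B$.
\begin{itemize}
\item If it lies in no codimension two cone of $\Sigma$, the crossing maps
around it compose to the identity.
\item Otherwise, replace the walls and cones containing it by their tangent
wedges. Let $\vartheta_p$ be the sum of the final monomials of the broken
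lines with initial monomial $z^p$ and a given endpoint. As the endpoint moves,
$\vartheta_p$ changes by the crossing maps.
\end{itemize}

\smallskip\noindent
\textbf{(G4) Degeneration} \cite[Prop.~3.18]{GS22}. Suppose that $(X,D)$ is
projective and log smooth over an open neighbourhood of $0\in\AA^1$, with
reduced fibre over $0$. Then the canonical diagram of any other fibre, with
its classes pushed forward to $X$, is equivalent to the set of
$(\fod\cap\partial B,f_\fod)$, where $\fod$ runs over the walls meeting
$\partial B$ in a facet.\footnote{When one passes to a slice of $B$, the
function $f_\fod$ is raised to the index of the image in $\ZZ$ of the tangent
lattice of $\fod$. Our use of (G4) is insensitive to such exponents. The index
is $1$ for all walls in \S\ref{sec:pulling}, and for all walls of non-zero
weight in \S\ref{sec:separating}.}

\subsection{The change of coordinates}
Give a monomial $t^\beta z^m$ on a cone $\sigma$ the multidegree
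$(k_v)_v=(\beta\cdot D_v+\langle D_v,m\rangle_\sigma)_v$. Put $a=a(\beta)$ and
$p=\sum k_vv$. Then $m=p+m_a$ by \eqref{eq:relation}. For a fixed cone and
multidegree the monomial is determined by $a$, and we write it as $z^py^a$. In
multidegree zero this says $y^a=t^{\beta_{a,\sigma}}z^{m_a}$, so the
substitution $\Upsilon$ is from now on built into the notation.

Given a wall, fix a punctured map as in (G1) and orient $G$ towards its leg.
For an edge or leg $L$, let $\beta_L$ be the sum of the $\beta_V$ upstream of
$L$. It is an effective class. Put $a_L=a(\beta_L)$. Summing (G2) over these
vertices shows that $t^{\beta_L}z^{-u_L}$ has multidegree zero. Thus
\begin{equation}\label{eq:tree}
u_L=-m_{a_L},\qquad \beta_L=\beta_{a_L,\sigma(L)},\qquad
a_L=a(\beta_V)+\sum_{L'}a_{L'},
\end{equation}
where $V$ is the initial vertex of $L$ and $L'$ runs over the edges entering
$V$.

\begin{lemma}\label{lem:coords}
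\begin{enumerate}
\item Every wall of $\Dcan$ has the form $(\fod,\exp(cy^a))$ with
$m_a\notin\fod$. Hence $y^a$ does not occur in $\log f_x$ for $x$ near $m_a$.
\item The crossing map at $x$ preserves multidegrees and is given by
\[
z^m\longmapsto z^mF_x^{\ell(m)},\qquad\text{where }F_x:=y^{w_x}f_x.
\]
\item Let $\sigma,\sigma'$ be maximal cones meeting in a facet $\rho$, with
$\ell\ge0$ on $\sigma$. If $w_\rho=0$, then
$\beta_{a,\sigma'}=\beta_{a,\sigma}+\ell(m_a)[D_\rho]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:tree}, $t^\beta z^{-u}=y^a$. The vertex of the leg sweeps out
a cone $C$ of dimension at most $\dim X-2$, and $\fod\subseteq C+\RR_{\ge0}u$.
So $u$ is not in the span of $C$, and therefore $m_a=-u\notin\fod$.

(2), (3) Let $v\in\sigma$ and $v'\in\sigma'$ be the generators not in $\rho$.
By the definition of the affine structure and the kinks on $B$, parallel
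transport fixes the monomials tangent to $\rho$ and sends $z^v$ to
\[
t^{[D_\rho]}z^{m},\qquad m=-v'-\sum_{v''\in\rho}(D_{v''}\cdot D_\rho)v''.
\]
This monomial has the multidegree of $z^v$, and $a([D_\rho])=w_\rho$. So it
equals $z^vy^{w_\rho}$. Both statements follow.
\end{proof}

We will view the same series in different completions. If a series with
constant term $1$ is supported in a closed strictly convex cone of $\RR^\sA$,
then each coefficient of its logarithm is a finite sum. The logarithm
therefore does not depend on the completion in which it is computed.

Finally, let $A$ be an ample toric divisor on $X_\Sigma$. Let
$\varphi=\max_\sigma\varphi_\sigma$ be its strictly convex piecewise linear
function, with linear pieces $\varphi_\sigma$. Put
\begin{equation}\label{eq:degree}
d_\sigma(a):=\pi^*A\cdot\beta_{a,\sigma}
=\sum_\alpha a_\alpha\varphi(m_\alpha)-\varphi_\sigma(m_a).
\end{equation}
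As a function of $\sigma$, this takes its least value $d_{\min}(a)$ exactly
when $m_a\in\sigma$. In particular $d_\sigma(\be_\alpha)\geq0$, with equality
exactly when $m_\alpha\in\sigma$.

\section{Pushing the singularities away}\label{sec:pulling}

In this section $X_\Sigma$ is projective and no two of the $\rho_i$ lie in a
common cone, but the $H_\alpha$ may meet. Let $\nu$ be the piecewise linear
function on $\Sigma$ which is $1$ at each $m_\alpha$ and $0$ at all other ray
generators.

\begin{theorem}\label{thm:consistent}
There is a monoid $P\supseteq\NN^\sA$, consisting of the lattice points of a
closed strictly convex cone in $\RR^\sA$, with the following properties.
\begin{enumerate}
\item The $F_x$ are the functions of a consistent scattering diagram $\foF$ in
$M_\RR$. They lie in $\QQ[[P]]$ and have constant term $1$.
\item $d_\sigma\ge0$ on $P$ for every maximal cone $\sigma$.
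\item If $\nu(m_a)=0$, then $y^a$ does not occur in $\log F_x$ for $x$ near
$m_a$.
\end{enumerate}
\end{theorem}

\subsection{The degeneration $\widetilde X$}
Blow up $X_\Sigma\times\AA^1$ along the $\bar D_{\rho_i}\times\{0\}$. The new
fan is obtained by cutting the cones $\sigma\times\RR_{\ge0}$ along the graph
of $\nu$. The cones containing $o=(0,1)$ are
\[
\sigma^o=\{(m,r)\mid m\in\sigma,\ r\ge\nu(m)\},\qquad\sigma\in\Sigma.
\]
Next blow up the strict transforms $\widetilde H_\alpha\cong
H_\alpha\times\AA^1$, which lie in the divisors of the rays through
$(m_\alpha,0)$. This gives a pair as in \S\ref{subsec:pairs} and a log smooth
morphism $\widetilde X\to\AA^1$, whose fibre over $0$ is reduced and whose
other fibres are $X$. We identify $M$ with $M\times0$, and mark objects
attached to $\widetilde X$ with a tilde.

The divisor $D_o$ misses the exceptional divisors. All cones of non-zero
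weight lie in hyperplanes containing $o$. The weight at $(x,r)$ is $w_x$ for
$r<\nu(x)$ and $0$ for $r>\nu(x)$. Define
\[
P=\{a\in\ZZ^\sA\mid
\tilde\beta_{a,\sigma^o}\in\overline{NE}(\widetilde X/\AA^1)
\text{ for all maximal }\sigma\in\Sigma\}.
\]
These conditions cut out a strictly convex cone, since $\widetilde X$ is
projective over $\AA^1$ and $a\mapsto\tilde\beta_{a,\sigma^o}$ is injective.
We have:
\begin{equation}\label{eq:convex}
\text{if $m_a\in\sigma$ and $\tilde\beta_{a,\sigma^o}$ is effective, then
$a\in P$.}
\end{equation}
Indeed, every maximal cone of $\Sigma$ is reached from one containing $m_a$ by
moving along a generic line in the direction $-m_a$. By
Lemma~\ref{lem:coords}(3), each crossing adds an effective class.

The toric divisor of $(m_\alpha,1)$ is a $\PP^1$-bundle. Take its fibre
through a point of $\widetilde H_\alpha$ lying on no other centre. The strict
transform has intersection numbers $1,1,-1$ with $\widetilde\shE_\alpha$,
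$D_o$, $D_{(m_\alpha,1)}$, and $0$ with the other divisors. Its class is thus
$\tilde\beta_{\be_\alpha,\sigma^o}$ for $\sigma\ni m_\alpha$. By
\eqref{eq:convex}, $\NN^\sA\subseteq P$.

\subsection{The walls of $\widetilde X$}

\begin{lemma}\label{lem:tree}
Let $(\fod,\exp(cy^a))$ be a wall of $\widetilde X$.
\begin{enumerate}
\item The hyperplane spanned by $\fod$ contains $o$.
\item If $o\in\fod$, then $a\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are inductions on $L$, starting from the leaves of $G$. We use the
notation of \eqref{eq:tree}.

(1) Take any $h$ in the family, and let $\xi\in M_\RR$ be the projection of
$h(V)$. We claim that if $u_L\ne0$, then $\xi$ and $u_L$ lie in a common
rational hyperplane of $M_\RR$. We have
\[
u_L=\sum_{L'}u_{L'}-\sum_\alpha(\beta_V\cdot\widetilde\shE_\alpha)\,m_\alpha .
\]
Each non-zero summand lies in a rational hyperplane together with $\xi$. For
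$u_{L'}$ this holds by induction. If $\beta_V\cdot\widetilde\shE_\alpha\neq0$,
then the stratum of $\sigma(V)$ meets $\widetilde\shE_\alpha$. Projecting to
$X_\Sigma$, we see that $H_\alpha$ meets the orbit of a cone containing $\xi$
and $m_\alpha$. This cone is not maximal, because $H_\alpha$ contains no torus
fixed point.

If all these hyperplanes coincide, they contain $u_L$. Otherwise $\xi$ lies in
a rational subspace of codimension two, and we adjoin $u_L$ to it. This proves
the claim. Applied to the leg, it shows that the projection of $\fod$ is
covered by countably many hyperplanes. So the projection is not injective on
the span of $\fod$.

(2) Choose $h$ whose leg passes through $o$. We claim that $a_L\in P$ whenever
$o\in h(L)$. If $h(V)=o$, then the subcurve indexed by $V$ maps to $D_o$. So
$a(\beta_V)=0$, and $a_L=\sum a_{L'}\in P$ by induction. Otherwise $h(V)$ lies
on $o+\RR_{>0}m_{a_L}$. Then $\sigma(L)=\sigma^o$ with $m_{a_L}\in\sigma$, and
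\eqref{eq:convex} applies because $\beta_L$ is effective.
\end{proof}

\begin{lemma}\label{lem:vertical}
If $x\in M_\RR$ and $(x,r)$ are general, with $r>0$, then
$\widetilde F_{(x,r)}=F_x$.
\end{lemma}

\begin{proof}
Let $x\in\ell^\perp$ and put $\Pi=\ell^\perp\times\RR$. Every wall which meets
$\{x\}\times\RR_{\ge0}$ lies in $\Pi$, by Lemma~\ref{lem:tree}(1). So does
every cone of non-zero weight which meets this ray. We compare one coefficient
at a time, so we may work modulo a sufficiently small ideal $I$.

For small $r$ the statement is (G4). As $r$ grows, $\widetilde F_{(x,r)}$ can
change only at a joint. Choose $p\in M$ with $\ell(p)=1$. By
Lemma~\ref{lem:coords}(2), the two ways around the joint from $\ell>0$ to
$\ell<0$ send $z^p$ to $z^p\widetilde F_{(x,r-\epsilon)}$ and to
$z^p\widetilde F_{(x,r+\epsilon)}$.

These agree by (G3). In the first case of (G3) this is immediate. In the
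second, a broken line can change direction only on $\Pi$, and only by a vector
tangent to $\Pi$. So $\ell$ decreases along every broken line with initial
monomial $z^p$. Hence $\vartheta_p=z^p$ on the side $\ell>0$, and both
expressions equal $\vartheta_p$ on the other side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:consistent}]
(1) Let $\foF$ consist of the projections to $M_\RR$ of the walls of
$\widetilde X$ which contain $o$. Their exponents lie in $P\setminus\{0\}$ by
Lemma~\ref{lem:tree}(2), and each exponent occurs on finitely many walls.
Modulo any $I$, no other wall comes near $o$, and all weights vanish there.
Letting $r\to\infty$ in Lemma~\ref{lem:vertical} shows that the function of
$\foF$ at $x$ is $F_x$.

Consistency may be checked to a fixed finite order, and hence modulo a small
$I$. The product $\theta$ around a joint of $\foF$ is the product around a
joint of $\widetilde X$ near $o$. In the first case of (G3), $\theta$ is the
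identity. In the second, $\theta$ fixes $\vartheta_p$ for every non-zero
$p\in M$, and $\vartheta_p/z^p$ is an element of $\QQ[[P]]$ with constant term
$1$. A monomial of lowest order among all the $\theta(z^p)/z^p-1$ would then
also occur in $(\theta(\vartheta_p)-\vartheta_p)/z^p=0$. So $\theta$ is again
the identity.

(2) The pull-back of $A$ to $\widetilde X$ is nef. By the computation in
\eqref{eq:degree}, it has degree $d_\sigma(a)$ on $\tilde\beta_{a,\sigma^o}$.

(3) If $\nu(m_a)=0$, a point $x$ near $m_a$ lifts to a point $(x,r)$ near
$(m_a,0)$ with $r>\nu(x)$. There $F_x=\tilde f_{(x,r)}$. Now apply
Lemma~\ref{lem:coords}(1) to $\widetilde X$.
\end{proof}

\section{Separating the initial walls}\label{sec:separating}

We return to the setting of \S\ref{subsec:background}. By degenerating $H$, we
split each initial wall into walls of weight one.

\subsection{The pencil $X'$}

\begin{lemma}\label{lem:pencil}
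There are a smooth projective fan $\Sigma'$ in $M_\RR\times\RR$ with subfan
$\Sigma\times0$, and hypersurfaces $H'_\alpha\subset\bar D_{(m_\alpha,0)}$ as
in \S\ref{subsec:pairs}, whose blow-up $X'\to X_{\Sigma'}\to\PP^1$ has the
following properties.
\begin{enumerate}
\item Over an open set $U\subseteq\AA^1$ containing $0$ and $1$, the
$H'_\alpha$ are disjoint and $X'$ is log smooth. The fibre over $0$ is reduced
and the fibre over $1$ is $X$.
\item Let $w_\rho\ne0$. Consider the codimension one cones of $\Sigma'$ which
contain $\rho\times0$ and meet $\{r>0\}$. Each has weight $0$ or some
$\be_\alpha$, and these weights add up to $w_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H_\alpha$ contains no fixed point, $\shO(H_\alpha)$ is generated by its
toric sections $\chi^q$. Here $q$ runs over the lattice points of a polytope
$\Delta_\alpha\subset m_\alpha^\perp$. Choose a strictly convex integral
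quadratic function $\omega_\alpha$, and let $\Delta'_\alpha$ be the convex
hull of the points $(q,\omega_\alpha(q))$. By strict convexity, its lower
edges project to primitive segments. After adding linear functions to the
$\omega_\alpha$, lower edges belonging to different $\alpha$ are never
parallel.

The sections $t^{\omega_\alpha(q)}\chi^q$ define a torus invariant base scheme
in $\bar D_{m_\alpha}\times\PP^1$, lying over $t=0,\infty$. Blow up these
subschemes of $X_\Sigma\times\PP^1$, and apply toric semistable reduction
\cite[Ch.~II, III]{KKMS}. This involves a base change $t\mapsto t^e$, which
only multiplies the $\omega_\alpha$ by $e$. It gives a smooth projective toric
variety $X_{\Sigma'}$, equal to $X_\Sigma\times\GG_m$ over $\GG_m$, with
reduced fibre over $0$. Our sections now generate a line bundle $L_\alpha$ on
$\bar D_{(m_\alpha,0)}$.

Take a section $s_\alpha$ of $L_\alpha$ which cuts out $H_\alpha$ at $t=1$,
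and a general section $s'_\alpha$. Let $H'_\alpha$ be the zero locus of the
section $s_\alpha+(t-1)s'_\alpha$ of $L_\alpha\otimes\shO_{\PP^1}(1)$. It is
smooth and transversal to the toric strata. Away from $t=1$ this is Bertini's
theorem, and at $t=1$ it follows from the same property of $H_\alpha$. It is
connected, as $H_\alpha$ is connected and no component of $H'_\alpha$ lies in
a fibre. For $\alpha\neq\alpha'$, the intersection $H'_\alpha\cap
H'_{\alpha'}$ misses $t=1$, so its components lie in fibres. By Bertini's
theorem none lies over $0$. Removing finitely many fibres gives (1).

For a cone as in (2) with $m_\alpha\in\rho$, the $\alpha$-component of the
weight is the degree of $L_\alpha$ on the corresponding curve. This is the
lattice length of the dual face of $\Delta'_\alpha$, which is a vertex or a
lower edge. The edges which occur are those lying over the face of
$\Delta_\alpha$ dual to $\rho$, and that face has length $w_{\rho,\alpha}$.
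Now (2) follows from the choice of the $\omega_\alpha$.
\end{proof}

From now on we take for $A$ the restriction of an ample toric divisor $A'$ on
$X_{\Sigma'}$.

\subsection{A factorization of $F_x$}
Fix $\rho$ with $w_\rho\ne0$. Exactly one generator $v$ of $\rho$ is of the
form $m_\alpha$. Let $\Lambda$ be the lattice of those $a\in\ZZ^\sA$ with
$m_a$ tangent to $\rho$. Let $\Lambda_0$ be the sublattice where $m_a$ is
tangent to the facet of $\rho$ opposite to $v$. Then
$\Lambda=\Lambda_0\oplus\ZZ\be_\alpha$ whenever $m_\alpha=v$.

Grade $\kk[\Lambda]$ by the \emph{degree} $d_\rho$, and put
\[
R=\prod_{d\ge0}\kk[\Lambda]_d,\qquad J=\prod_{d>0}\kk[\Lambda]_d .
\]
Thus an element of $R$ is a Laurent polynomial in each degree. Let $R^+$ and
$R^-$ be the larger rings in which we allow, in each degree, Laurent series
over $\kk[\Lambda_0]$ in $y_\alpha$ and in $y_\alpha^{-1}$ respectively. They
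do not depend on the choice of $\alpha$ with $m_\alpha=v$.

\begin{proposition}\label{prop:factor}
For general $x\in\rho$ there are $G\in1+J$ and $\lambda_{\alpha j}\in J$,
depending on $x$, such that
\[
F_x=G\prod_\alpha\prod_{j=1}^{w_{\rho,\alpha}}
\big(1+y_\alpha e^{\lambda_{\alpha j}}\big).
\]
The $\lambda_{\alpha j}$ have rational coefficients and exponents in
$\Lambda_0$. A given monomial $y^b$ occurs in none of them for $x$ near $m_b$.
\end{proposition}

\begin{proof}
By \eqref{eq:tree}, all edges of the tropical maps defining the walls of $X'$
are horizontal. So the walls meeting $\{r>0\}$ count curves over $t=0$, and
they are the walls of $X'|_U$.

Let $\rho\subset\ell^\perp$. For $c\in\QQ$, let $f_c$ be the product of the
functions of those walls of $X'|_U$ which contain $(x,0)$ and lie in the
hyperplane $\ell(m)=cr$. Let $w_c$ be the weight on this hyperplane just above
$(x,0)$, and put $F_c=y^{w_c}f_c$. By (G4) and Lemma~\ref{lem:pencil}(2),
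\[
F_x=\prod_cF_c.
\]
Coefficient by coefficient, $f_c$ and $F_c$ are the functions $f$ and $F$ of
$X'$ at general points of this hyperplane just above $(x,0)$. So
Theorem~\ref{thm:consistent}, applied to $X'$, gives a monoid $P'$ such that
$F_c\in\QQ[[P']]$, with constant term $1$.

For large $N$, the divisors $N\pi^*A'-\shE'_\alpha$ are globally generated
over $U$. Hence all exponents $a$ of $f_c$ and of $\log f_c$ satisfy
$d_\rho(a)\geq0$ and $a_\alpha\le Nd_\rho(a)$. A subset of $P'$ whose
coordinates are bounded above is finite, because $P'$ is strictly convex and
contains $\NN^\sA$. Therefore $F_c\in R$. Likewise the sum of the $\log f_c$
with $w_c=0$ lies in $J$: it is supported on $P'\setminus\{0\}$, and an
exponent of degree zero would lie in $-\NN^\sA$. We absorb these factors into
$G$.

Now let $w_c=\be_\alpha$. A wall of degree zero contributing to $f_c$ counts
connected curves which are contracted by $\pi$ and meet the one-dimensional
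stratum of weight $\be_\alpha$. Their classes are multiples of $E_\alpha$. So
modulo $J$, $f_c$ is a series in $y_\alpha^{-1}$ with constant term $1$. But
$F_c=y_\alpha f_c$ is supported on $P'$ and also has constant term $1$. Thus
$F_c\equiv1+y_\alpha$ modulo $J$.

Division with remainder by $1+y_\alpha$, one degree at a time, now gives
$F_c=G_c(1+y_\alpha e^\lambda)$. Here $G_c\in1+J$, and $\lambda\in J$ has
rational coefficients and exponents in $\Lambda_0$. Computing in $R^+$ and in
$R^-$ respectively,
\begin{equation}\label{eq:logs}
\begin{aligned}
\log F_c&=\log G_c+\log(1+y_\alpha e^\lambda),\\
\log f_c&=\log G_c+\lambda+\log(1+y_\alpha^{-1}e^{-\lambda}).
\end{aligned}
\end{equation}
So $\lambda$ is the part of $\log f_c-\log F_c$ with exponents in $\Lambda_0$.

The last assertion has content only if $b\in\Lambda_0$ and $m_b\in\rho$, and
then $\nu(m_b)=0$. Apply Lemma~\ref{lem:coords}(1) and
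Theorem~\ref{thm:consistent}(3) to $X'$ at the point $(m_b,0)$. They show that
for $x$ near $m_b$, the monomial $y^b$ occurs in no $\log f_c$ and in no
$\log F_c$.
\end{proof}

\section{The main theorem}\label{sec:main}

\subsection{Comparison of $\foF$ and $\Dalg$}
Both diagrams are consistent and defined over $\kk[[P]]$. Write
\[
\delta_x=\log F_x-\log S_x=\sum_{a\in P}\delta_a(x)y^a.
\]
Write $b<a$ if $a-b\in P\setminus\{0\}$. Each $a\in P$ has finitely many
predecessors in $P$, so only finitely many walls affect a given coefficient.

\begin{lemma}\label{lem:flow}
Suppose that $\delta_a(x)\ne0$, and that for all $b<a$ the function $\delta_b$
vanishes on a neighbourhood of $x+\RR_{\ge0}m_a$. Then
$\delta_a(m_a+\epsilon x)\neq0$ for arbitrarily small $\epsilon>0$.
\end{lemma}

\begin{proof}
Work modulo all $y^b$ with $b\not\le a$. The automorphisms defined by the
terms $\delta_a y^a$ are then central. Since $x$ is general, $m_a$ is not
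tangent to any joint met by the ray. So near such a joint, $y^a$ occurs only
on the two halves of the hyperplane spanned by the joint and $m_a$. Comparing
the products around the joint for the two diagrams shows that $\delta_a$ takes
the same value on both halves. Hence $\delta_a$ is constant along the ray. Now
rescale.
\end{proof}

\begin{lemma}\label{lem:order zero}
If $w_\rho\neq0$, then $g_x\equiv1$ modulo $\fon_\rho$ for general $x$ in the
open star of $\rho$.
\end{lemma}

\begin{proof}
Let $v\in\rho$ be the generator of the form $m_\alpha$. Modulo $\fon_\rho$,
every $m_a$ that occurs is a positive multiple of $v$, so every wall is
tangent to $v$. As in the previous proof, consistency makes $S_x$ constant
along $x+\RR_{\ge0}v$. The function $W_x$ is also constant along this ray.
Now use \eqref{eq:g}.
\end{proof}

Since $d_\sigma(\be_\alpha)>0$ for $m_\alpha\notin\sigma$, this lemma shows
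that condition (b) implies
\begin{equation}\label{eq:finite}
g_x\in1+J\quad\text{for general $x\in\rho$, whenever $w_\rho\ne0$.}
\end{equation}

\begin{proposition}\label{prop:equal}
If condition \textup{(b)} holds, then $F_x=S_x$ for all general $x$.
\end{proposition}

\begin{proof}
Suppose not. Let $k\ge0$ be the least value of $d_{\min}(a)$ among those $a$
for which $\delta_a$ is not identically zero. Let $\sigma_x$ be the smallest
cone containing $x$, and let $\bar\delta_x$ be the part of $\delta_x$ with
$d_{\sigma_x}(a)\le k$. By \eqref{eq:degree}, each exponent $a$ of
$\bar\delta_x$ satisfies
\[
d_{\sigma_x}(a)=k\quad\text{and}\quad m_a\in\sigma_x.
\]

\smallskip
\textbf{Step I. Some $\bar\delta_x$ is non-zero.}
Take $a$ minimal with $\delta_a\not\equiv0$ and $d_{\min}(a)=k$. If $b<a$,
then $d_{\min}(b)\le k$ by Theorem~\ref{thm:consistent}(2), so
$\delta_b\equiv0$. By Lemma~\ref{lem:flow}, $\delta_a(x)\ne0$ at points $x$
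arbitrarily close to $m_a$. For these, $m_a\in\sigma_x$.

\smallskip
\textbf{Step II. If $w_x=0$, then $\bar\delta_x=0$.}
Otherwise take $a$ minimal among the exponents of all $\bar\delta_x$ with
$w_x=0$, and fix a corresponding $x$. The ray $x+\RR_{\ge0}m_a$ stays in the
interior of $\sigma_x$. On the open star of $\sigma_x$ all weights vanish, and
every $b<a$ has degree at most $k$. So $\delta_b$ vanishes there, by
minimality. By Lemma~\ref{lem:flow}, $y^a$ occurs in $\delta=\log f-\log g$ at
interior points of $\sigma_x$ arbitrarily close to $m_a$. This contradicts
Lemma~\ref{lem:coords}(1) and \eqref{eq:g}.

\smallskip
\textbf{Step III. If $w_\rho\ne0$, then $\bar\delta_x$ is constant on $\rho$.}
Let $\sigma,\sigma'$ be the maximal cones containing $\rho$. Work near a joint
in the interior of $\rho$, modulo the $y^a$ with
$d_\sigma(a)+d_{\sigma'}(a)>2k$. A surviving exponent of $\delta$ has
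$d_\sigma=d_{\sigma'}=k$. So by Step II, the two diagrams differ only by
$\exp(\bar\delta_x)$ on the two halves of $\rho$. The corresponding
automorphisms commute with all terms on which $d_\sigma+d_{\sigma'}>0$, and
with all walls inside $\rho$. By Lemma~\ref{lem:order zero}, $\Dalg$ has no
other terms here. Consistency of the two diagrams now shows that
$\bar\delta_x$ is the same on both halves.

\smallskip
We may therefore fix $\rho$ with $w_\rho\neq0$ on which
$\bar\delta_x=\bar\delta\ne0$. For general $x\in\rho$, both $F_x$ and $S_x$
lie in $W_\rho+J$, by Proposition~\ref{prop:factor} and \eqref{eq:finite}.
Hence $k>0$, and the part of $F_x-S_x$ of lowest degree is
\[
\Phi=W_\rho\bar\delta .
\]
This is a Laurent polynomial of degree $k$. It is independent of $x$, and its
exponents $a$ satisfy $m_a\in\rho$.

\smallskip
\textbf{Step IV. For each $\alpha$ and $r\ge1$, the sum
$p_r=\sum_j\lambda_{\alpha j}^r$ has no terms of degree $\le k$.}
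Let $w_{\rho,\alpha}>0$, and let $K$ be the fraction field of
$\kk[\Lambda_0]$. Map $R$ to $K[[\zeta]][[\epsilon]]$ by $y_\alpha\mapsto
-e^\zeta$, and $y^b\mapsto\epsilon^{d_\rho(b)}y^b$ for $b\in\Lambda_0$. Then
$1+y_\alpha e^\lambda$ becomes $\zeta+\lambda$ times a unit, and the factors
of $F_x$ belonging to other indices become units. So in
$K((\zeta))[[\epsilon]]$,
\[
T\prod_j\Big(1+\frac{\lambda_{\alpha j}}{\zeta}\Big)=\frac{F_x}{S_x}
\equiv1+\frac{\Phi}{W_\rho}\pmod{\epsilon^{k+1}},
\qquad T\in1+\epsilon K[[\zeta]][[\epsilon]].
\]
Take logarithms and compare the coefficients of $\zeta^{-r}$. Modulo
$\epsilon^{k+1}$, we find that $(-1)^{r+1}p_r/r$ is the coefficient of
$\zeta^{-r}$ in $\Phi/W_\rho$. Thus $p_r$ has no terms of degree less than
$k$, and its part $\bar p_r$ of degree $k$ is independent of $x$.

Moreover, the exponents $b$ of $\bar p_r$ satisfy $m_b\in\rho$. To see this,
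grade $\kk[\Lambda_0]$ by $b\mapsto m_b\in M$. As series in $\zeta$, $\Phi$
has coefficients with $M$-degrees in $\rho$, while $W_\rho$ has coefficients
of $M$-degree zero.

A monomial $y^b$ of $\bar p_1$ would occur in some $\lambda_{\alpha j}$ for
every $x$. For $x$ near $m_b$ this contradicts Proposition~\ref{prop:factor}.
So $\bar p_1=0$.

Next, choose a total order on the group $\Lambda_0$ refining the degree. If
the $\lambda_{\alpha j}$ are not all zero, let $y^b$ be the least monomial
occurring in them. Then $y^{2b}$ is the least monomial of $p_2$, because its
coefficient is a sum of squares of rational numbers, not all zero. If
$\bar p_2\ne0$, it follows that $b$ is independent of $x$ and that
$m_b\in\rho$. This gives the same contradiction. Hence $\bar p_2=0$ and
$2d_\rho(b)>k$, so $\bar p_r=0$ for all $r\ge2$.

\smallskip
\textbf{Step V. Conclusion.}
Take logarithms in Proposition~\ref{prop:factor} as in \eqref{eq:logs}, and
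expand in powers of the $\lambda_{\alpha j}$. In positive degrees, both
$\log F_x$ and $\log f_x$ differ from $\log G$ by combinations of the power
sums $p_r$ with coefficients of degree zero. By Step IV they agree in degree
$k$. So $\bar\delta$ is the part of $\log f_x-\log g_x$ of degree $k$, for
every general $x\in\rho$. Choose a monomial $y^a$ of $\bar\delta$, and take
$x$ near $m_a\in\rho$. This contradicts Lemma~\ref{lem:coords}(1) and
\eqref{eq:g}.
\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (c) implies (a).

Assume (a), and let $x\in\rho$ with $w_\rho\neq0$. Consider the exponents $a$
of $g_x$ with given values of $a_\alpha$ for $m_\alpha\notin\rho$. For these,
$\beta_{a,\rho}=\beta-\sum_{m_\alpha\in\rho}a_\alpha E_\alpha$ with $\beta$
fixed. Only finitely many such classes lie in $Q$. This gives (b).

Assume (b). By Proposition~\ref{prop:equal}, $f_x=y^{-w_x}W_xg_x$. It follows
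that
\[
\log f_x=\sum_\alpha w_{x,\alpha}\log(1+y_\alpha^{-1})+\log g_x .
\]
This is clear if $w_x=0$, and otherwise \eqref{eq:finite} lets us compute in
$R^-$. So every monomial of $\log g_x$ has a non-zero effective class.
Represent the non-initial part of $\Dalg$ by walls $(\fod,\exp(cy^a))$ with
$c\ne0$, each inside a cone of $\Sigma$, such that walls with the same $a$ do
not overlap. As the class determines $a$, each class occurs on finitely many
walls. Thus $\Upsilon(\Dalg)$ is a scattering diagram on $B$, and by the
displayed formula its function at $x$ is $f_x$.
\end{proof}

\begin{corollary}\label{cor:cases}
$\Upsilon(\Dalg)$ is equivalent to $\Dcan$ in each of the following cases.
\begin{enumerate}
\item $n=2$.
\item \textup{(Cluster data.)} There are linearly independent rational linear
forms $\ell_\alpha$ on $M$ such that the initial walls involving $y_\alpha$
lie in $\ell_\alpha^\perp$, and the matrix $(\ell_\alpha(m_{\alpha'}))$ is
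skew-symmetric.
\end{enumerate}
\end{corollary}

\begin{proof}
We check (b). In case (1), an exponent $a$ of $g_x$ has $m_a\in-\rho$ by
\eqref{eq:g}. This bounds $\sum_{m_\alpha\in\rho}a_\alpha$ in terms of the
other coordinates of $a$.

In case (2), put $\ell_a=\sum a_\alpha\ell_\alpha$. Then
$[y^a\partial_{\ell_a},y^b\partial_{\ell_b}]
=\ell_a(m_b)\,y^{a+b}\partial_{\ell_{a+b}}$. The order by order construction
of $\Dalg$ stays in this Lie algebra, so a wall involving $y^a$ lies in
$\ell_a^\perp$. Hence the exponents of $g_x$ lie on a single ray in
$\NN^\sA$. Together with Lemma~\ref{lem:order zero}, this gives (b).
\end{proof}

\section{Example: A fourfold for which the comparison fails}
\label{sec:example}

Start with the fan of $\PP^2\times\PP^1$, whose rays are generated by
$e_1,e_2,-e_1-e_2,\pm e_3$. Put
\[
m_0=e_1,\qquad m_1=e_3,\qquad m_2=e_1+e_2-e_3,\qquad \ell=x_1-x_2 .
\]
Make a star subdivision at $m_2$. Then, for $j=1,2$, make star subdivisions at
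$m_j+e_1$ and at $m_j+e_1+e_2$, in that order. Each step blows up a toric
stratum, so the resulting fan $\Sigma_3$ is smooth and projective. It has the
following properties.
\begin{itemize}
\item No two of $m_0,m_1,m_2$ lie in a common cone.
\item The vectors $e_1$ and $e_2$ still span a cone.
\item For $j=1,2$ we have $\ell(m_j)=0$, and $\ell$ takes the values
$1,0,-1,0$, in cyclic order, on the four neighbours of $m_j$.
\end{itemize}

Let $X_\Sigma=X_{\Sigma_3}\times\PP^1$. Let $H_0\subset\bar D_{m_0}$ be a
general fibre of the projection to the last factor. By the third property,
$\ell$ defines toric morphisms $\bar D_{m_j}\to\PP^1$ for $j=1,2$. Let $H_j$
be a general fibre. These data satisfy all the hypotheses of
\cite[Thm.~6.1]{AG}.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The initial walls carry $1+y_0$ on the part of $\{x_4=0\}$ in the star of
$m_0$, and $1+y_j$ on the part of $\{\ell=0\}$ in the star of $m_j$. We claim
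that $\Dalg$ is given by the following table.
\[
\begin{array}{ll}
\hline
\text{support}&S_x\\ \hline
\ell=0&(1+y_1)(1+y_2)\\
x_4=0,\ \ell\ge0\qquad&1+y_0\\
x_4=0,\ \ell\le0&1+y_0(1+y_1)(1+y_2)\\ \hline
\end{array}
\]
Crossing $\{x_4=0\}$ fixes $y_0,y_1,y_2$. Crossing $\{\ell=0\}$ from the
positive side fixes $y_1$, $y_2$ and $z^{e_4}$, and multiplies $y_0$ by
$(1+y_1)(1+y_2)$. This gives consistency. The prolongations of the initial
walls can be cut into cones which are not incoming. The remaining monomials
$y^a$ occur only where $\ell\le0$, and they are divisible by $y_0$, so
$\ell(m_a)>0$. They are not incoming either, and the claim follows.

Let $\rho\subset\{x_4=0\}$ be a three-dimensional cone of $\Sigma$ containing
$e_1$ and $e_2$. Then $W_\rho=1+y_0$. Take a general $x\in\rho$ close to
$e_2$, so that $\ell(x)<0$. Then
\[
g_x=1+(y_1+y_2+y_1y_2)\,\frac{y_0}{1+y_0}
\]
contains $y_1y_0^l$ for every $l\ge1$. So (b) fails, and with it (a) and (c).

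If we multiply out before substituting, we obtain
\[
y^{-w_x}S_x=y_0^{-1}+(1+y_1)(1+y_2).
\]
The logarithm of this function contains $y_0^{-1}(1+y_1)^{-1}(1+y_2)^{-1}$,
and hence the monomial $y^a=y_0^{-1}y_1y_2$ with coefficient $1$. But
\[
m_a=m_1+m_2-m_0=e_2 .
\]
By Lemma~\ref{lem:coords}(1), $y^a$ does not occur in $\log f_x$ for $x$ near
$e_2$. Therefore $f_x\ne y^{-w_x}S_x$.
\end{proof}

\begin{remarks}
(1) No other convention for $\Upsilon$ on the third row of the table can
rescue the statement. Everywhere else $g_x$ is a polynomial, and the statement
unambiguously says that $F_x=S_x$. Since $\foF$ and $\Dalg$ are both
consistent, this would force $F_x=S_x$ on the third row as well.

(2) The argument of \cite{AG} breaks down in Step I of the proof of its
Lemma~4.21. There the initial function is cancelled from an identity between a
series expanded in $y_\alpha$ and a series expanded in $y_\alpha^{-1}$. This
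is not allowed, since $1+y$ annihilates $\sum_{l\in\ZZ}(-y)^l$. The function
$g_x$ above, for instance, has two different expansions.

(3) Condition (b) can already fail for threefolds. Take the product of $\PP^1$
with the toric surface whose rays are generated by $e_1,e_2,-e_1-e_2,-e_2$.
Put $m_0=e_1$ and $m_1=-e_1-e_2$, and define $H_0$ and $H_1$ as above. The
same computation gives $S_x=1+y_0(1+y_1)$ and $W_x=1+y_0$ on the cone spanned
by $e_1+e_2$ and $e_2$.
\end{remarks}

\end{document}
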